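# A short proof of the characterization of provable better quasi orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freund, Marcone, Pakhomov and Soldà characterized the partial orders that are provably better quasi orders in theories such as $\mathsf{ACA}_0$. We give a direct proof. It depends on whether the order contains a *triangle* $x\nleq y\nleq z\nleq x$. If it does not, a bad array weakly decreases under the double shift, which quickly contradicts well-foundedness. If it does, an explicit rule that reads six consecutive values turns any bad array into the three-element antichain into a bad array into the triangle. No closure theorem for better quasi orders is used.

## 1. Introduction

We abbreviate "better quasi order" to *bqo*. Write $\overline n$ for the antichain on $\{0,\dots,n-1\}$, and $1\oplus2$ for a two-element chain together with a point incomparable to both its elements. A *linear sum* of orders is obtained by placing them one above another along a linear index order.

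Marcone [7] showed that $\mathsf{RCA}_0$ proves $\overline2$ to be bqo and that $\mathsf{ATR}_0$ proves $\overline 3$ to be bqo. Freund [2] showed that $\mathsf{ACA}_0$ does not prove $\overline3$ to be bqo. Freund, Marcone, Pakhomov and Soldà then obtained the following characterization and its extension to infinite orders.

**Theorem A** ([3, Theorem 3.4]). *Let $\mathsf T\supseteq\mathsf{RCA}_0$ be a theory in the language of second order arithmetic that does not prove that $\overline3$ is bqo. For a finite partial order $P$, the following are equivalent:*

1. *$\mathsf T$ proves that $P$ is bqo;*
2. *$P$ is a linear sum of antichains with at most two elements each.*

Let $\overline2\cdot\gamma$ be the linear sum of $\gamma$ copies of $\overline2$, with underlying set $\gamma\times\{0,1\}$. Ordinals below $\varepsilon_0$ are given by their standard notations.

**Theorem B** ([3, Theorem 3.5]). *For a partial order $Q$, the following are equivalent:*

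1. *$Q$ is isomorphic to a computably enumerable suborder of $\overline2\cdot\gamma$ for some $\gamma<\varepsilon_0$;*
2. *there is a computable presentation of an order $P\cong Q$ for which $\mathsf{ACA}_0$ proves that $P$ is bqo.*

### The previous proof

The only earlier proof I know is the one in [3]. Its central step shows in $\mathsf{RCA}_0$ that if $1\oplus2$ is bqo, then so is $\overline3$. That step uses:

- the recursively defined quasi order $H_f(Q)$ of hereditarily finite sets over $Q$;
- Freund's theorem [2, Theorem 3.2] that $H_f(Q)$ is bqo whenever $Q$ is;
- a lemma on supports, and an inductive analysis of two interlocked copies of $\mathbb N$ in $H_f(1\oplus2)$, from which a three-element antichain is built.

The other direction combines Marcone's theorem on $\overline2$ with a closure theorem for well-ordered sums.

### What is new

The contribution is a simpler proof of Theorems A and B, at full strength.

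- The whole argument with $H_f$ is replaced by one explicit recolouring rule (Lemma 4). Its correctness comes down to the fact that $21012$ is the only five-letter word over $\{0,1,2\}$ with distinct adjacent letters and no interior local maximum.
- Marcone's theorem and the theorem on sums are replaced by a single argument of a few lines (Lemma 2).

Apart from routine facts about coding in $\mathsf{RCA}_0$, the proof of Theorem A cites nothing. Theorem B also needs three facts about the particular theory $\mathsf{ACA}_0$, as it does in [3]. They are stated in Section 5. Section 6, which is not needed for either theorem, uses the same method to shorten two related proofs.

### Sources of the ideas

Passing from a finite colouring to an independent set with bounded gaps is a familiar device in distributed computing [1] and Borel combinatorics [5]. See in particular Wang [10, Proposition 3.2] for a Borel version with the gaps that we use. The point here is that the distance to such a set is a bad array into any triangle, and that it can be defined on a barrier in $\mathsf{RCA}_0$.

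That barrier is an iterate of Nash-Williams' construction $B^2$ [8]. Lemma 1 is a reformulation of [3, Corollary 3.2]. Lemma 2 merges the minimality idea of [3, Proposition 3.3] with the parity idea behind Marcone's theorem. All four lemmas are proved in full below.

## 2. Definitions

For $V\subseteq\mathbb N$, let $[V]^\omega$ be the collection of infinite subsets of $V$. We write $s\sqsubset X$ if the finite set $s$ is an initial segment of $X$. We write $u<Y$ if every element of $u$ is below every element of $Y$. Let $X^{(i)}$ be $X$ without its $i$ smallest elements, and put $X^-=X^{(1)}$.

A *block* is a set $B$ of finite subsets of $\mathbb N$ such that its *base* $V=\bigcup B$ is infinite and every $X\in[V]^\omega$ has exactly one initial segment in $B$. It is a *barrier* if no member of $B$ properly contains another. As in [3], we use the standard fact that the base exists as a set in $\mathsf{RCA}_0$ (see [6] and [7, Lemma 1.6]).

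An *array* is a map $f\colon B\to Q$ from a barrier to a quasi order. For $X\in[V]^\omega$ we put $f(X)=f(s)$, where $s\in B$ and $s\sqsubset X$. The array is *bad* if
$$f(X)\nleq f(X^-)\qquad\text{for all }X\in[V]^\omega .$$
This is the usual condition that $f(s)\nleq f(t)$ whenever $s\vartriangleleft t$. The order $Q$ is *bqo* if there is no bad array into it.

An order is *well-founded* if it has no infinite strictly descending sequence. Such a sequence is a bad array on the barrier of singletons, so every bqo is well-founded.

**Definition.** A *triangle* in a quasi order consists of elements $x,y,z$ with $x\nleq y$, $y\nleq z$ and $z\nleq x$.

The three elements of a triangle are distinct. An order is triangle-free exactly if
$$x\nleq y\ \text{ and }\ y\nleq z\quad\Longrightarrow\quad z\le x. \tag{1}$$

## 3. Orders without a triangle

**Lemma 1.** *A partial order is triangle-free if and only if it is a linear sum of antichains with at most two elements each.*

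*Proof.* In a linear sum, $x\nleq y$ implies that the summand of $y$ is not above that of $x$. So the three elements of a triangle must lie in one summand. This is impossible if the summands have at most two elements.

Conversely, assume (1). If $y$ is incomparable with both $x$ and $z$, then (1) gives $z\le x$ and $x\le z$, so $x=z$. The order therefore splits into singletons and incomparable pairs, with elements of different parts comparable. An element outside a pair cannot lie between its two members, so it is below both or above both. Hence the parts are linearly ordered, and the order is their sum. ∎

**Lemma 2** ($\mathsf{RCA}_0$). *A bad array into a well-founded quasi order has a triangle among its values. In particular, every well-founded triangle-free quasi order is bqo.*

*Proof.* Suppose that $f\colon B\to Q$ is bad, with base $V$, and has no triangle among its values. For every $X\in[V]^\omega$ we have $f(X)\nleq f(X^{(1)})\nleq f(X^{(2)})$, and so $f(X^{(2)})\le f(X)$. By induction on $k$,
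$$f(X^{(2k)})\le f(X).$$
The induction is available because, for fixed $X$, the sequence $i\mapsto f(X^{(i)})$ is computable from $X$, $B$ and $f$.

Choose $s\in B$ such that $f(s)$ is minimal among the values of $f$. If there were no such $s$, repeated search through $B$ would produce a descending sequence. By appending a larger element of $V$ if necessary, extend $s$ to a set $u$ of even size $2k$. For every $Y\in[V]^\omega$ with $u<Y$,
$$f(Y)=f\big((u\cup Y)^{(2k)}\big)\le f(u\cup Y)=f(s),$$
and so also $f(s)\le f(Y)$, by minimality. Applying this to $Y$ and to $Y^-$ gives $f(Y)\le f(s)\le f(Y^-)$. This contradicts badness. ∎

## 4. Orders with a triangle

We first record the standard fact that one may look ahead a fixed number of shifts and remain on a barrier.

**Lemma 3** ($\mathsf{RCA}_0$). *Let $f$ be an array on a barrier $B$ with base $V$, and let $k\in\mathbb N$. Then*
$$B_k=\{u\cup t:\ u\subseteq V,\ |u|=k,\ t\in B,\ u<t\}$$
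*is a barrier with base $V$. The values $f(X),f(X^{(1)}),\dots,f(X^{(k)})$ can be computed from the initial segment of $X$ in $B_k$.*

*Proof.* Membership in $B_k$ is decidable from $B$ and $V$. Each $X\in[V]^\omega$ has an initial segment $u\cup t\in B_k$: take its first $k$ elements for $u$, and take $t\in B$ with $t\sqsubset X^{(k)}$. In particular, the base is $V$.

Suppose that $u\cup t\subseteq u'\cup t'$ are members of $B_k$. Each element of $t$ has at least $k$ predecessors in $u'\cup t'$, so $t\subseteq t'$. Hence $t=t'$, and then $u=u'$. Thus $B_k$ is a barrier.

Finally, let $u\cup t\sqsubset X$ be as above, let $i\le k$, and let $r\in B$ satisfy $r\sqsubset X^{(i)}$. If $r$ extended beyond $\max t$, it would properly contain $t$. So $r\subseteq u\cup t$, and we can read off $r$ and $f(X^{(i)})=f(r)$ from $u\cup t$. ∎

The next lemma is the main step.

**Lemma 4** ($\mathsf{RCA}_0$). *If there is a bad array into $\overline3$, then there is a bad array into any given triangle. In particular, if some bqo contains a triangle, then $\overline3$ is bqo.*

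*Proof.* In a triangle $x\nleq y\nleq z\nleq x$ we cannot have both $x\le z$ and $z\le y$. So two of its elements are incomparable. After a rotation, we can name its elements $q_0,q_1,q_2$ so that
$$q_2\nleq q_1,\qquad q_1\nleq q_0,\qquad q_0\nleq q_2,\qquad q_0\nleq q_1. \tag{2}$$

Let $f\colon B\to\overline3$ be bad, with base $V$. Each $X\in[V]^\omega$ gives a sequence of colours $c_i=f(X^{(i)})\in\{0,1,2\}$ with $c_i\ne c_{i+1}$. We compare colours as integers, and call $i$ a *peak* if $c_{i-1}<c_i>c_{i+1}$. The rule is:

> A position $i\ge2$ is **marked** if it is a peak or if $c_{i-2}\,c_{i-1}\,c_i\,c_{i+1}\,c_{i+2}=21012$.

**(a)** *Adjacent positions are never both marked.* Two peaks cannot be adjacent. A neighbour of the centre of $21012$ has colour $1$ and is next to a $2$, so it is neither such a centre nor a peak.

**(b)** *Among any three consecutive positions $i-1,i,i+1\geq 2$, one is marked.* If none is a peak, then no rise in the word $c_{i-2}\dots c_{i+2}$ is followed by a fall. Its four steps therefore consist of some falls followed by some rises. With three colours, there are at most two of each. So the word is $21012$, and $i$ is marked.

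Let $d(X)$ be the least $j\geq 0$ such that position $2+j$ is marked. By (b), we have $d(X)\le2$. A position $i\ge2$ is marked for $X^-$ exactly if $i+1$ is marked for $X$. Consequently:

- if $d(X)>0$, then $d(X^-)=d(X)-1$;
- if $d(X)=0$, then $d(X^-)\in\{1,2\}$, by (a).

These four transitions are exactly the ones listed in (2). Hence
$$q_{d(X)}\nleq q_{d(X^-)}\qquad\text{for all }X\in[V]^\omega.$$

The number $d(X)$ is determined by whether positions $2$ and $3$ are marked, and thus by $c_0,\dots,c_5$. By Lemma 3, the map $X\mapsto q_{d(X)}$ is given by an array on the barrier $B_5$, which exists by $\Delta^0_1$-comprehension. We have just shown that this array is bad. ∎

The three elements of $1\oplus2$ form a triangle. So Lemma 4 includes the central step of [3]: if $1\oplus2$ is bqo, then so is $\overline3$.

## 5. Proofs of the theorems

As in [3], finite orders are given by standard codes, so that $\mathsf{RCA}_0$ proves every true statement about them that can be verified by a finite check.

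**Proof of Theorem A.** By Lemma 1, condition 2 says that $P$ is triangle-free.

If $P$ is triangle-free, then $\mathsf{RCA}_0$ proves this. It also proves that the finite order $P$ is well-founded. By Lemma 2, it proves that $P$ is bqo.

If $P$ has a triangle, then $\mathsf{RCA}_0$ proves this too. By Lemma 4, it proves that if $P$ is bqo, then so is $\overline3$. Hence $\mathsf T$ does not prove that $P$ is bqo. ∎

For Theorem B we use the same three published facts about $\mathsf{ACA}_0$ as [3].

- **(F)** $\mathsf{ACA}_0$ does not prove that $\overline3$ is bqo (Freund [2]).
- **(G1)** For each $\gamma<\varepsilon_0$, $\mathsf{ACA}_0$ proves that $\gamma$ is well-founded (Gentzen [4]; see [9, §13]).
- **(G2)** If $\mathsf{ACA}_0$ proves that a computably presented order is a well order, then that order has a computable embedding into some $\gamma<\varepsilon_0$ (Gentzen; see [9, Theorem 13.4]).

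**Proof of Theorem B.** *1 implies 2.* Let $Q\cong W\subseteq\overline2\cdot\gamma$, and fix a computable enumeration of $W$. Let $P$ consist of the pairs $(w,n)$ such that $w\in\overline2\cdot\gamma$ first appears at stage $n$, ordered by their first coordinates. Then $P$ is computable and isomorphic to $Q$.

The theory $\mathsf{ACA}_0$ proves that $(w,n)\mapsto w$ embeds $P$ into $\overline2\cdot\gamma$. So it proves that $P$ is well-founded, by (G1), and triangle-free, by the first paragraph of the proof of Lemma 1. By Lemma 2, it proves that $P$ is bqo.

*2 implies 1.* The order $P$ is triangle-free. Otherwise $\mathsf{ACA}_0$ would verify a triangle by a finite computation, and Lemma 4 would contradict (F). By Lemma 1, $P$ is a linear sum of antichains with at most two elements each.

Let $C$ be the computable set of those $p\in P$ such that every $q\in P$ with a smaller numerical code satisfies $q<_Pp$ or $p<_Pq$. From this definition, $\mathsf{ACA}_0$ proves that $C$ is linearly ordered. It also proves that $C$ is well-founded, since it proves that $P$ is bqo. By (G2), there is a computable embedding $h\colon C\to\gamma$ for some $\gamma<\varepsilon_0$.

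For $p\in P$, let $p^*$ be the element of least code that is equal to or incomparable with $p$. It is computable from $p$, and it is the unique element of $C$ in the summand of $p$. Therefore
$$p\longmapsto\begin{cases}(h(p^*),0)&\text{if }p=p^*,\\ (h(p^*),1)&\text{otherwise}\end{cases}$$
is a computable embedding of $P$ into $\overline2\cdot\gamma$. Its image is the required computably enumerable suborder. ∎

## 6. Two by-products

### All finite orders

Theorem A is complemented by the fact that if $\overline3$ is bqo, then so is every finite quasi order. This is due to Marcone [7] for each fixed order, and to Freund [2, Corollary 2.13] with the quantifier over finite orders inside $\mathsf{RCA}_0$. Freund's proof first derives arithmetical comprehension. A change of marking rule gives the result directly.

**Proposition 5** ($\mathsf{RCA}_0$). *If some bqo contains a triangle, then every finite quasi order is bqo.*

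*Proof.* Let $f$ be a bad array on $B$ into a quasi order on $\{0,\dots,n-1\}$. Again the colours $c_i=f(X^{(i)})$ satisfy $c_i\ne c_{i+1}$, and we compare them as integers. For $i\ge n$, let $\ell_i,r_i<n$ be maximal with
$$c_{i-\ell_i}<\dots<c_{i}>\dots>c_{i+r_i}.$$
Mark $i$ if $\ell_i$ and $r_i$ are both even.

If $c_i>c_{i+1}$, then $\ell_{i+1}=0$ and $r_{i+1}=r_i-1$, so $i+1$ is marked exactly if $r_i$ is odd. Symmetrically, if $i>n$ and $c_i>c_{i-1}$, then $i-1$ is marked exactly if $\ell_i$ is odd.

This gives (a) and (b) for positions $\ge n$. For (a), consider the one of two adjacent positions that has the larger colour: if it is marked, the other is not. For (b), if the middle position $i$ is unmarked, then $\ell_i$ or $r_i$ is odd, and the corresponding neighbour is marked.

Now let $d(X)$ be the least $j$ such that $n+j$ is marked. It is determined by $c_0,\dots,c_{2n}$. As in Lemma 4, the map $X\mapsto q_{d(X)}$ is a bad array on $B_{2n}$ into the given triangle. ∎

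### Minimal bad arrays

In this subsection arrays may be defined on blocks, while "bqo" keeps its meaning. The proof of Lemma 2 applies to blocks unchanged.

The principle $\mathsf{MBA}^-$ of [3] says that every well-founded partial order $Q$ that is not bqo admits a *minimal* bad array $g$. If $W$ is the base of $g$, minimality means that no bad array $f$ with base $V\subseteq W$ satisfies $f(X)<g(X)$ for all $X\in[V]^\omega$.

The following is [3, Proposition 4.4], where the hypothesis is stated equivalently for $1\oplus2$. Our proof does not need the auxiliary well-founded order on finite subsets of $Q$ that is used there.

**Proposition 6** ($\mathsf{RCA}_0$). *If $\overline3$ is not bqo, then $\mathsf{MBA}^-$ holds.*

*Proof.* Let $Q$ be well-founded and not bqo. By Lemma 2, it contains a triangle. Choose $p$ minimal among the elements that lie in a triangle. If there were no such $p$, repeated search would produce a descending sequence. Lemma 4 gives a bad array $g$ into a triangle containing $p$.

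Suppose that a bad array $f$ with base $V$ shows that $g$ is not minimal. By Lemma 2, the restriction of $g$ to $[V]^\omega$ takes all three values. Fix $X\in[V]^\omega$ with $g(X)=p$.

Call $x\in Q$ *low* if no element $\le x$ lies in a triangle. Then $f(X)$ is low, since $f(X)<p$. Moreover, if $x$ is low and $x\nleq y$, then $y$ is low. Otherwise some $y'\le y$ lies in a triangle $y'\nleq z\nleq z'\nleq y'$. Here $z\nleq x$, because $x$ is low. But then $x\nleq y'\nleq z\nleq x$ is a triangle containing $x$.

Let $s\sqsubset X$ be in the domain of $f$, and let $Y\in[V]^\omega$ satisfy $s<Y$. By $\Pi^0_1$-induction, which is available in $\mathsf{RCA}_0$, all values $f((s\cup Y)^{(i)})$ are low. In particular, $f(Y)$ is low. So the restriction of $f$ to sets above $s$ is a bad array with no triangle among its values. This contradicts Lemma 2. ∎

By (F), the theory $\mathsf{ACA}_0+{}$"$\overline3$ is not bqo" is consistent. It proves $\mathsf{MBA}^-$, and it refutes $\mathsf{ATR}_0$, since the latter proves that $\overline3$ is bqo. This recovers [3, Corollary 4.5]: over $\mathsf{ACA}_0$, the principle $\mathsf{MBA}^-$ does not imply arithmetical transfinite recursion.
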